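\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\s}{\sigma}

\begin{document}
\title{Short proofs of non-sharpness of the Morton-Franks-Williams inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of Kawamuro's criterion for non-sharpness of the Morton-Franks-Williams inequality (Theorem \ref{main}) and of its two applications. The criterion follows from one linear relation. One value of one Alexander polynomial shows that the inequality is not sharp on infinitely many Birman-Menasco knots. Prime links with large deficit are obtained without hyperbolic geometry.
\end{abstract}

\section{Introduction.}

The Morton-Franks-Williams (MFW) inequality bounds the braid index of an oriented link from below in terms of its HOMFLYPT polynomial $P(v,\zeta)$. This polynomial equals $1$ on the unknot and satisfies
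\begin{equation}\label{skein}
v^{-1}P_{K_+}-vP_{K_-}=\zeta P_{K_0}
\end{equation}
whenever the diagrams $K_+,K_-,K_0$ agree except at one site, where they have a positive crossing, a negative crossing and its oriented smoothing. Write $d_+$ and $d_-$ for the highest and lowest exponents of $v$ in $P$.

\medskip\noindent
\textbf{The Morton-Franks-Williams inequality} \cite{Mo}, \cite{FW}\textbf{.} {\it A closed braid $K$ with $b_K$ strands and writhe $c_K$ satisfies
$$c_K-b_K+1\le d_-\le d_+\le c_K+b_K-1 .$$
The same holds for any link diagram, with $b_K$ the number of Seifert circles {\rm \cite{Mo}}.}
\medskip

Thus the braid index is at least $\frac12(d_+-d_-)+1$. This bound is attained by closed positive braids containing a full twist \cite{FW}, by $2$-bridge links and fibred alternating links \cite{Mu}, and by all but five of the prime knots with at most ten crossings \cite{J}.

The main theorem of Kawamuro's paper \cite{K1} says that the bound fails for a minimal closed braid if the other two members of a skein triple can be destabilized with the same sign. She gave two applications: the bound fails on infinitely many members of a family of closed $4$-braids proposed by Birman and Menasco, and it fails by arbitrarily large amounts on prime links. We reprove all three results.

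The criterion is Theorem \ref{main}. Like the original proof, ours rests on (\ref{skein}) and the MFW inequality. By first removing the writhe from $P$, we dispense with the six degree inequalities of \cite{K1}, the computations for each member of the triple, and the distinction of cases.

The largest saving is in Theorem \ref{BM}, whose proof occupies most of \cite{K1}. The difficulty is to show that the links in question are not closed $3$-braids. Kawamuro does this with the enhanced Milnor number, Xu's normal form and a long case analysis. Stoimenow \cite[\S 7.7]{S2} gave another proof, based on polynomials calculated by computer; he also showed that braid index $4$ is generic in the family, which we do not reprove. We need only that $|\det(I-M)|\le4$ for a unitary $2\times2$ matrix $M$, and that $|\Delta(e^{\pi i/5})|$ is unchanged by five half twists. Finally, in Theorem \ref{prime} linking numbers and one twist along an unknot replace the hyperbolicity and the Neumann-Zagier theorem used in \cite{K1}.

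\medskip\noindent
\textbf{Attribution.} The writhe normalization of $P$ is standard. The skein triple of Lemma \ref{triple} is taken from \cite{K1}, \cite{K2}, and is verified again below. Unitarity of the Burau representation is due to Squier \cite{Sq}, and its use for braid index estimates such as Lemma \ref{bound} to Jones \cite{J} and Stoimenow \cite{S2}. Lemma \ref{period} goes back to Fox \cite{F} and Przytycki \cite{P}. The closest precedent we know for combining such facts is in \cite{S1}, where, following \cite{J}, braid indices are found from the invariance of $|V(e^{\pi i/3})|$ under three half twists. Our contribution to Theorem \ref{BM} is to find points of the unit circle at which this kind of argument works for the Birman-Menasco family.

\section{The criterion for non-sharpness.}

\begin{definition}
The {\em deficit} of a link type ${\cal K}$ of braid index $b_{\cal K}$ is
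$$D_{\cal K}=b_{\cal K}-\tfrac12(d_+-d_-)-1 .$$
For a closed braid $K$ put
$$D_K^+=(c_K+b_K-1)-d_+,\qquad D_K^-=d_--(c_K-b_K+1).$$
\end{definition}

The MFW inequality says that $D_K^\pm\ge0$. It is called {\em sharp} on ${\cal K}$ if $D_{\cal K}=0$. If $K$ represents ${\cal K}$ and $b_K=b_{\cal K}$, then $D_{\cal K}=\frac12(D_K^++D_K^-)$. Before and between destabilizations we allow braid isotopies and exchange moves, which do not affect $D^\pm_K$.

\begin{theorem}\label{main}
Let $K_+,K_-,K_0$ be a skein triple of closed braids, and let $\{\alpha,\beta,\gamma\}=\{+,-,0\}$. If each of $K_\beta,K_\gamma$ admits $p$ positive $($resp. $n$ negative$)$ destabilizations, then
$$D^+_{K_\alpha}\ge2p\qquad(\mbox{resp. } D^-_{K_\alpha}\ge2n).$$
In particular, if $K_\alpha$ realizes the braid index of its link type ${\cal K}$, then $D_{\cal K}\ge p+n$, and the MFW inequality is not sharp on ${\cal K}$ when $p+n>0$.
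\end{theorem}

\noindent\textbf{Proof of Theorem \ref{main}.}
Put $Q_K=v^{-c_K}P_K$. Then (\ref{skein}) becomes
\begin{equation}\label{Q}
Q_{K_+}-Q_{K_-}=\zeta Q_{K_0},
\end{equation}
so every power of $v$ in $Q_{K_\alpha}$ occurs in $Q_{K_\beta}$ or in $Q_{K_\gamma}$. The three braids have the same number $b$ of strands, and $D_K^\pm$ is the distance from $\pm(b-1)$ to the nearest exponent of $v$ in $Q_K$. Hence
$$D^\pm_{K_\alpha}\ge\min\{D^\pm_{K_\beta},D^\pm_{K_\gamma}\}.$$
A destabilization of sign $\pm$ keeps $P$ and lowers $b_K\pm c_K$ by $2$, so it lowers $D^\pm$ by $2$. As $D^\pm$ is never negative, the minimum is at least $2p$ (resp. $2n$). \hfill$\Box$

\section{The Birman-Menasco braids.}

We use the braid word given in \cite{K2} for the Birman-Menasco diagram.

\begin{definition}
For $x,y,z,w\in\mathbb Z$, let $BM_{x,y,z,w}$ be the closure of the $4$-braid
$$\s_1^x\,\s_2^y\,\s_3^{-1}\,\s_2^z\,\s_1^w\,\s_2\,\s_3\,\s_2^2\,\s_3 .$$
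Put ${\cal K}_k=BM_{-1,-2,k,2}$.
\end{definition}

The knot ${\cal K}_{-2}$ is $9_{42}$ \cite{K1}, although the proof does not need this identification.

\begin{theorem}\label{BM}
If $(x,y,z,w)\equiv(-1,-2,-2,2)\pmod 5$, then $BM_{x,y,z,w}$ has braid index $4$ and the MFW inequality is not sharp on it. These links include infinitely many distinct knots.
\end{theorem}

The proof uses four short lemmas. We write $\sim$ for conjugacy, and use the braid relations in the forms
$$\s_i^k\s_j\s_i=\s_j\s_i\s_j^k,\qquad \s_i^{-1}\s_j^k\s_i=\s_j\s_i^k\s_j^{-1}\qquad(|i-j|=1).$$
If $\s_3^{\pm1}$ occurs exactly once in a $4$-braid word, deleting it is a destabilization. The same holds for $\s_1^{\pm1}$, after which the indices are lowered by one.

\begin{lemma}\label{triple}
The closed braid $BM_{x,y,z,w}$ is braid isotopic to the member $K_-$ of a skein triple in which $K_+$ and $K_0$ destabilize positively to the closures of
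$$A=\s_1^x\s_2^{y+1}\s_1^2\s_2^{z+1}\s_1^w\s_2\qquad\mbox{and}\qquad B=\s_2^{x+1}\s_1^{w+1}\s_2^{y+1}\s_1^{z+1}$$
respectively. Hence $D^+_{BM_{x,y,z,w}}\ge2$.
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{triple}.}
For $\varepsilon=-1,1,0$ let $K_\varepsilon$ be the closure of
$$\eta_\varepsilon=\s_3\s_2\s_1^{\varepsilon}\,\s_2^x\s_3^y\,\s_1\s_2^{z+1}\s_1^w\s_2 .$$
First,
\begin{align*}
\eta_{-1}&=\s_3\s_2(\s_1^{-1}\s_2^x\s_1)\s_3^y\s_2^{z+1}\s_1^w\s_2
=\s_3\s_2^2\s_1^x(\s_2^{-1}\s_3^y\s_2)\s_2^z\s_1^w\s_2\\
&=\s_3\s_2^2\s_3\cdot\s_1^x\s_2^y\s_3^{-1}\s_2^z\s_1^w\s_2,
\end{align*}
a cyclic permutation of the Birman-Menasco word. Next, $\s_3\s_2\s_1\cdot\s_{i+1}=\s_i\cdot\s_3\s_2\s_1$ for $i=1,2$, so
$$\eta_1=\s_1^x\s_2^y\,\underline{\s_3}\,\s_2\s_1^2\s_2^{z+1}\s_1^w\s_2 .$$
Finally,
\begin{align*}
\eta_0&\sim(\s_2\s_3\s_2^{x+1})\s_3^y\s_1\s_2^{z+1}\s_1^w
=\s_3^{x+1}\s_2\s_3^{y+1}\s_1\s_2^{z+1}\s_1^w\\
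&\sim\s_3^{x+1}(\s_1^w\s_2\s_1)\s_3^{y+1}\s_2^{z+1}
=\s_3^{x+1}\s_2\,\underline{\s_1}\,\s_2^w\s_3^{y+1}\s_2^{z+1}.
\end{align*}
Destabilize at the underlined letters and apply Theorem \ref{main}. \hfill$\Box$

\medskip
Let $\nabla(\zeta)=P(1,\zeta)$ be the Conway polynomial. For a braid, $\nabla$ refers to its closure. We shall evaluate it at
$$\zeta=q-q^{-1},\qquad q=e^{i\theta/2},\qquad 0<\theta<2\pi/3 .$$
Put $t=q^2$ and $u=-\zeta^2=2-2\cos\theta$. Then $\nabla(\zeta)$ is the value $\Delta(t)$ of the Alexander polynomial, $|1+t+t^2|=3-u$, and $|1+t|>1$.

\begin{lemma}\label{bound}
A link of braid index at most $3$ satisfies $(3-u)\,|\nabla(\zeta)|\le4$.
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{bound}.}
The link is the closure of some $\omega\in B_3$. Burau's formula \cite[Theorem 3.11]{B} states that $(1+t+t^2)\Delta(t)$ equals $\det(I-\psi(\omega))$ up to a sign and a power of $q$, where
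$$\psi(\s_1)=\begin{pmatrix}-t&1\\0&1\end{pmatrix},\qquad
\psi(\s_2)=\begin{pmatrix}1&0\\t&-t\end{pmatrix}.$$
Give $\mathbb C^2$ the Hermitian form, linear in the first variable, for which the standard basis vectors $e_1,e_2$ have length $1$ and $\langle e_2,e_1\rangle=-1/(1+t)$. It is positive definite because $|1+t|>1$. Evaluating on $e_1,e_2$ shows that
$$\psi(\s_j)\xi=\xi-(1+t)\langle\xi,e_j\rangle e_j .$$
So $\psi(\s_j)$ fixes $e_j^\perp$ pointwise and multiplies $e_j$ by $-t$. Therefore $\psi(\omega)$ is unitary, its two eigenvalues have modulus $1$, and $|\det(I-\psi(\omega))|\le4$. \hfill$\Box$

\begin{lemma}\label{period}
If $(-t)^N=1$, then inserting $\s_j^{\pm N}$ in a braid word does not change $|\nabla(\zeta)|$.
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{period}.}
Let $g_k$ be the value of $\nabla(\zeta)$ after inserting $\s_j^k$. By (\ref{skein}), $g_{k+1}=\zeta g_k+g_{k-1}$. The characteristic roots $q$ and $-q^{-1}$ are distinct and have the same $N$th power. Hence $g_{k+N}=q^Ng_k$. \hfill$\Box$

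\begin{lemma}\label{value}
We have $\nabla({\cal K}_{-2})=1-2\zeta^2-\zeta^4=1+2u-u^2$.
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{value}.}
By Lemma \ref{triple}, $\nabla({\cal K}_k)=\nabla(A)-\zeta\nabla(B)$, where
\begin{equation}\label{AB}
A\sim(\s_2\s_1^{-1}\s_2^{-1})\s_1^2\s_2^{k+1}\s_1^2\sim\s_1\s_2^{-1}\s_1^3\s_2^{k+1},
\qquad B\sim\s_1^{k+4}\s_2^{-1}.
\end{equation}
The $(2,j)$-torus link has $\nabla=\zeta,\ 1+\zeta^2,\ 2\zeta+\zeta^3$ for $j=2,3,4$. Take $k=-2$, so that $\nabla(B)=\zeta$. Switching the last crossing of $\s_1\s_2^{-1}\s_1^3\s_2^{-1}$ gives $\s_1\s_2^{-1}\s_1^3\s_2\sim\s_1\s_2^3$, a trefoil. Smoothing it gives the $(2,4)$-torus link. Thus $\nabla(A)=(1+\zeta^2)-\zeta(2\zeta+\zeta^3)=1-\zeta^2-\zeta^4$. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Theorem \ref{BM}.}
Take $\theta=\pi/5$, so that $(-t)^5=1$ and $u=(3-\sqrt5)/2$. By Lemmas \ref{period} and \ref{value}, every link in the statement has
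$$(3-u)\,|\nabla(\zeta)|=(3-u)(1+2u-u^2)=2+\sqrt5>4 .$$
By Lemma \ref{bound} its braid index is $4$, and by Lemma \ref{triple} its deficit is at least $1$.

The link ${\cal K}_{-2}$ is a knot, since $\nabla(0)=1$. The braids defining ${\cal K}_{10j-2}$ all have the same permutation, so these links are knots too. The MFW inequality gives $d_-({\cal K}_{10j-2})\ge10j-2$, so infinitely many of them are distinct. \hfill$\Box$

\begin{remark}
{\rm The particular knots ${\cal K}_{2m}$, $m\ge1$, used in \cite{K1} can be recovered as well. Since
$$(3-u)(1+2u-u^2)=4+(u-1)(u^2-4u+1),$$
the proof works for every $\theta$ with $\pi/6<\theta<\pi/3$. So the modulus $5$ may be replaced by $8$ (take $\theta=\pi/4$), by $10$, or by any $N\ge13$. With $N=2m+2$ this covers all $m$ except $1,2,5$.

The knot ${\cal K}_2$ is $10_{150}$ \cite{K1}, whose braid index is known to be $4$ \cite{MS}. For the other two, put $h_m=\nabla({\cal K}_{2m})$. Then $h_{-1}=1+2u-u^2$, while $h_0=1+u-u^2$ by (\ref{AB}), and $h_{m+1}=(2-u)h_m-h_{m-1}$. At $u=0.97$ we get $h_2=-1.996\ldots$ and $h_5=1.988\ldots$. Both exceed $4/2.03$ in modulus, so Lemma \ref{bound} applies.}
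\end{remark}

\section{Prime links with large deficit.}

A non-split link is {\em prime} if every sphere meeting it transversally in two points bounds a ball that meets the link in just an unknotted arc.

\begin{theorem}\label{prime}
For every $n\ge1$ there is a prime link $L_n$ with $D_{L_n}\ge n$.
\end{theorem}

\noindent\textbf{Proof of Theorem \ref{prime}.}
Let $T$ be the $2$-string tangle obtained by closing the third and fourth strands of
$$\rho=\s_2\,(\s_3\s_2^2\s_3)\,\s_1^{-1}\s_2^{-2}\s_3^{-1}\s_2^{-2}.$$
The closure of $\s_1^wT$ is $J_w:=BM_{-1,-2,-2,w}$. By Theorem \ref{BM}, the knot $J_2$ has braid index $4$. On the other hand $J_0$ is the unknot: delete $\s_1^{-1}$ from $\rho$ and use that $\s_2$ commutes with $\s_3\s_2^2\s_3$ to obtain $\s_2^{-1}\s_3$.

Take the closure of the positive full twist on $2n+1$ strands. Just after the twist, insert a copy of $T$ on strands $2j-1,2j$ for each $j=1,\dots,n$. This is $L_n$. Its components are $n$ copies $C_1,\dots,C_n$ of $J_2$ and an unknot $U$. Any two have linking number $2$ or $4$, so $L_n$ is non-split.

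\smallskip
{\em Primeness.} A sphere meeting $L_n$ transversally in two points meets only one component $C$. The other components link each other, so they lie on one side of it. The ball on the other side meets $L_n$ in just an arc of $C$. If $C=U$, this arc is unknotted, because the unknot has no nontrivial summand. Suppose $C=C_j$. In the sublink $C_j\cup U$, the circle $U$ encircles the two strands of the factor $\s_1^2$ of $\s_1^2T$. A full twist along a disc bounded by $U$ is therefore a homeomorphism of the exterior of $U$ carrying $C_j$ to the unknot $J_0$. The ball misses $U$, so again the arc is unknotted.

\smallskip
{\em The deficit.} Deleting components of a closed braid leaves a closed braid. Hence the braid index of a link is at least the sum of those of its components, and $b_{L_n}\ge4n+1$.

Define $Q=v^{-c}P$ for any diagram of writhe $c$, and let $\deg$ denote the highest exponent of $v$. Switching and smoothing crossings by (\ref{Q}) reduces $T$ to a combination of the two basic tangles $1$ and $\s_1$, as usual in linear skein theory \cite{LM}. That is, there are $f,g\in\mathbb Z[v^{\pm1},\zeta^{\pm1}]$ such that $T$ may be replaced by $f\cdot1+g\cdot\s_1$ when computing $Q$ of any diagram containing it. With $\delta=(v^{-1}-v)/\zeta$ we get
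$$Q_{J_0}=f\delta+gv^{-1},\qquad Q_{J_1}=fv^{-1}+g(\delta+\zeta v^{-1}).$$
Both have degree at most $1$ by Lemma \ref{triple}. If $\deg f\ge\deg g$, the first has degree $\deg f+1$; otherwise the second has degree $\deg g+1$. Hence $\deg f\le0$ and $\deg g\le0$.

Replace all $n$ copies of $T$ in $L_n$ in this way. The remaining diagrams are closed $(2n+1)$-braids, so the MFW inequality gives $\deg Q_{L_n}\le2n$. The diagram of $L_n$ itself has $4n+1$ Seifert circles, so the lowest exponent of $v$ in $Q_{L_n}$ is at least $-4n$. Thus $d_+-d_-\le6n$, and
$$D_{L_n}\ge(4n+1)-3n-1=n .$$
\hfill$\Box$

\end{document}
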